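\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,longtable}
\usepackage[scale=0.75]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\He}{\mathrm{He}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

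\title[Quotients of Fano varieties of lines, by hand]{Terminalizations of quotients\\ of Fano varieties of lines: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of symplectic automorphisms of a smooth cubic fourfold $X$, and let $F(X)$ be the Fano variety of lines. Mazzon determined, with the help of a computer, the second Betti number and the fundamental group of the regular locus of the terminalizations of $F(X)/G$. We prove this classification by hand, with no deformation of the pair $(X,G)$ and no table of coinvariant lattices. The proof also corrects a few entries of the original list.
\end{abstract}

\maketitle

\section{Introduction}

Few deformation types of smooth irreducible holomorphic symplectic (IHS) varieties are known. Singular ones are easier to find: one divides a smooth example by a finite group of symplectic automorphisms and takes a terminalization. This construction goes back to Fujiki \cite{Fuj83} and has been developed in \cite{FM21,Men22,BGMM25,DKPW26}.

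Mazzon \cite{Maz26} carried it out for the Fano variety of lines $F(X)$ of a smooth cubic fourfold $X$ and all finite groups $G$ of symplectic automorphisms of $X$. The main result, \cite[Theorem 1.1]{Maz26}, lists the second Betti number and the fundamental group of the regular locus of each terminalization. The purpose of this paper is to give a simpler proof.

Call a symplectic automorphism of $X$ \emph{special} if it is conjugate in $\PGL_6$ to $\diag(1,1,1,\om,\om,\om)$, where $\om$ is a primitive cube root of unity. A \emph{special subgroup} is a group generated by one special automorphism. We write $s(G)$ for the number of special subgroups of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group of symplectic automorphisms of a smooth cubic fourfold $X$, and let $Y$ be a projective terminalization of $F(X)/G$. Then $G$, $b_2(Y)$ and $\pi_1(Y^\reg)$ are given by a row of Table \ref{tab:0}, \ref{tab:1} or \ref{tab:2}, according as $s(G)=0$, $s(G)=1$ or $s(G)\geq2$. Every row occurs.
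\end{theorem}

Appendix \ref{app:compare} matches these tables with \cite[Table 1]{Maz26}. One row of the latter has to be removed, and four entries have to be corrected or filled in.

The proof in \cite{Maz26} has three stages. Koike's description of the moduli spaces \cite{Koi24} is used to deform $X$ to a cubic with maximal symplectic group. The subgroups of the seven maximal groups are then examined in GAP, with explicit matrices to detect special elements. Finally, the rank of $H^2(F(X),\Z)^G$ is taken from the tables of H\"ohn and Mason \cite{HM19}, with separate arguments for the groups that appear there with several ranks. We use none of these steps. Our starting point is a formula valid on every $X$.

\begin{theorem}[Theorem \ref{thm:b2}]
Let $\widetilde G\subset\SL_6$ be the group of matrices that lift elements of $G$ and preserve the equation of $X$. Let $n_2$ and $n_3$ be the numbers of conjugacy classes of involutions and of special elements in $G$, and let $N$ be the subgroup that these elements generate. Then
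\[
b_2(Y)=1+\frac1{|\widetilde G|}\sum_{A\in\widetilde G}(-2)^{\dim\ker(A-1)}+n_2+n_3,
\qquad \pi_1(Y^\reg)\simeq G/N .
\]
\end{theorem}

The simplification comes from sorting the groups by $s(G)$ rather than by a maximal overgroup. In each case the invariants then depend on very little.
\begin{itemize}
\item If $s(G)=0$, the trace of an element on cohomology depends only on its order, so the invariants depend only on the abstract group.
\item If $s(G)=1$, then $G$ preserves a decomposition of the equation into two ternary cubics. The determinants of the $3\times3$ blocks give a homomorphism $G\to\SL_2$, whose image has order at most $8$ and determines $b_2(Y)$.
\item If $s(G)\geq2$, then $X$ is the Fermat cubic, the invariant lattice has rank $3$, and it remains to count orbits of a permutation group on triples.
\end{itemize}

Like \cite{Maz26}, we use the list of the groups $\Aut^s(X)$ due to Laza and Zheng \cite{LZ22}, which itself rests on computer-assisted lattice theory. Here it serves only to say which abstract groups belong in Table \ref{tab:0}. The values in that table, and the whole of the other two, do not depend on it.

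Several ingredients are known. The trace formula is due to Ch\^enevert \cite[Corollary 2.5]{Che13}, and J.~Fu \cite[\S2.3]{Fu26} uses the same series as we do to study invariant lattices of cubic fourfolds. Computing a rank from the orders of the elements is Mukai's method for K3 surfaces \cite{Muk88}; the traces for $\mathrm{K3}^{[2]}$-type are in \cite{HM19}. The automorphisms that fix a surface were found by L.~Fu \cite{Fu16}, see also \cite{Cam12}. The formula for $\pi_1$ is \cite[Proposition 8.1]{BGMM25}, and the term $n_2+n_3$ restates the count of divisors in \cite[Theorem 1.2]{Maz26}. We include short proofs of all these facts in the form needed. The treatment of $s(G)=1$ is suggested by Kawatani's link with generalized Kummer fourfolds \cite{Kaw09}, and by the use of the linear part of a Kummer action in \cite{BGMM25}.

In Section \ref{sec:new} we deduce, as in \cite{Maz26}, that $A_7$ and $L_2(11)$ give two deformation classes with $b_2=4$ that do not appear in \cite{Men22,BGMM25}.

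\section{Notation and conventions}

\subsection{Groups}
We write $C_n$, $D_n$, $Q_n$, $SD_n$ and $F_n$ for the cyclic, dihedral, dicyclic, semidihedral and Frobenius groups of order $n$, and $\mu_n$ for the $n$-th roots of unity. The Mathieu group of degree $10$ is $M_{10}$, and
\begin{gather*}
A_{m,n}=(S_m\times S_n)\cap A_{m+n},\qquad L_2(p)=\mathrm{PSL}_2(\FF_p),\\
M_9=C_3^2\rtimes Q_8\subset M_{10},\qquad N_{72}=S_3\wr C_2=C_3^2\rtimes D_8 .
\end{gather*}
In $M_9$, the group $Q_8$ acts as the Sylow $2$-subgroup of $\SL_2(3)$. For $H\subseteq S_5$, the product $C_3\rtimes H$ is formed with the sign character, so that $A_{3,n}=C_3\rtimes S_n$. The extraspecial groups of exponent $3$ and orders $27$ and $243$ are $\He$ and $3^{1+4}$.

\subsection{Terminalizations}
A \emph{terminalization} is a crepant birational morphism from a variety $Y$ with terminal singularities. Following \cite[\S1.2]{BGMM25}, we always take $Y$ projective and $\Q$-factorial. All varieties are complex.

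\section{Symplectic automorphisms of cubic fourfolds}

Let $X=\{f=0\}\subset\PP(V)$ be a smooth cubic fourfold. The variety $F(X)$ is a simply connected holomorphic symplectic fourfold on which $\Aut(X)$ acts faithfully, and $H^2(F(X),\Z)\simeq H^4(X,\Z)$ equivariantly \cite{BD85}.

Let $R=R_0\oplus\dots\oplus R_6$ be the Jacobian ring of $f$. Its top piece is spanned by the Hessian. The residue map $\varphi\mapsto\mathrm{Res}(\varphi\,\Omega/f^{k+2})$ identifies $R_{3k}$ with $H^{3-k,1+k}_{\mathrm{prim}}(X)$ for $k=0,1,2$ \cite[Chapter 6]{Voi03}. A matrix multiplies the standard form $\Omega$ by its determinant, so the group of symplectic automorphisms is
\[
\Aut^s(X)=\{A\in\SL(V)\mid f\circ A=f\}/\mu_3 .
\]
A \emph{lift} of $g\in\Aut^s(X)$ always means one of these three matrices. The spaces $R_0$, $R_6$ and the square of the hyperplane class are invariant. Hence, for $G\subseteq\Aut^s(X)$,
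\begin{equation}\label{eq:rank}
\rk H^2(F(X),\Z)^G=3+r,\qquad r\coloneqq\dim R_3^G .
\end{equation}

We need the following part of \cite[Theorem 1.2]{LZ22}.

\begin{theorem}[Laza--Zheng]\label{thm:LZ}
Either $\Aut^s(X)$ has a subgroup of order $27$ and exponent $3$, or it is isomorphic to a subgroup of one of
\begin{equation}\label{eq:six}
A_7,\quad M_{10},\quad L_2(11),\quad A_{3,5},\quad \GL_2(3),\quad N_{72}.
\end{equation}
Each of these six groups is the full symplectic group of some smooth cubic fourfold.
\end{theorem}

Indeed, their list of $34$ groups consists of these six, of four groups containing $3^{1+4}$ or $C_3^4$, of $Q_8,SD_{16},M_9\subset M_{10}$, of $S_3^2\subset N_{72}$, and of twenty subgroups of $A_7$.

\subsection{Traces on the Jacobian ring}
Fix a lift $A$ of $g\in\Aut^s(X)$. Let $m_\lambda$ be the multiplicity of $\lambda$ as an eigenvalue of $A$, and let $\chi(g)$ be the trace of $g$ on $R_3$.

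\begin{lemma}\label{lem:trace}\hfill
\begin{enumerate}
\item We have $m_\lambda\leq m_{\lambda^{-2}}$ for every $\lambda$, and $m_\lambda\leq2$ if $\lambda\notin\mu_3$.
\item We have $\chi(g)=\frac13\sum_{\lambda\in\mu_3}(-2)^{m_\lambda}-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $x_i\circ A=\lambda_ix_i$. The derivatives $\partial_if$ form a regular sequence and have eigenvalues $\lambda_i^{-1}$, so
\[
\sum_k\tr(A|R_k)\,t^k=\prod_{i=1}^6\frac{1-\lambda_i^{-1}t^2}{1-\lambda_it}.
\]
The left side has no pole at $t=\lambda^{-1}$, which gives $m_\lambda\leq m_{\lambda^{-2}}$. If $\lambda\notin\mu_3$ and $m_\lambda\geq3$, then $m_\lambda=m_{\lambda^{-2}}=3$ and $\det A=\lambda^{-3}\neq1$. This proves (1).

At $t=1$ the $i$-th factor is $2$ if $\lambda_i=1$, and $-\lambda_i^{-1}$ otherwise. Since $\det A=1$, we get $\tr(A|R)=(-2)^{m_1}$. Averaging over the three lifts gives the trace on $R_0\oplus R_3\oplus R_6$, which proves (2).
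\end{proof}

\begin{lemma}\label{lem:orders}
If $g$ has order $3$, then $A^3=1$ and $(m_1,m_\om,m_{\om^2})$ is a permutation of $(4,1,1)$, $(2,2,2)$ or $(3,3,0)$; the last case is the special one. If $g$ has one of the orders $n$ below and no power of $g$ is special, then $\chi(g)$ is as follows.
\[
\begin{array}{c|cccccccccc}
n&1&2&3&4&5&6&7&8&11&15\\\hline
\chi(g)&20&4&2&0&0&-2&-1&-2&-2&-3
\end{array}
\]
\end{lemma}

\begin{proof}
We find $(m_1,m_\om,m_{\om^2})$ from Lemma \ref{lem:trace}(1); the values then follow from Lemma \ref{lem:trace}(2). If $3\nmid n$, take the lift of order $n$, so that $m_\om=m_{\om^2}=0$.
\begin{itemize}
\item For $n=2$, the number $m_{-1}$ is even and at most $m_1$, so $m_1=4$.
\item For $n=4$, the previous case gives $m_1+m_{-1}=4$ and $m_i+m_{-i}=2$. Also $m_{\pm i}\leq m_{-1}\leq m_1$. The value $m_{-1}=1$ would give $\det A=-1$, so $m_1=2$.
\item For $n=8$, the previous case gives $m_1+m_{-1}=2$. Iterating $\lambda\mapsto\lambda^{-2}$ from a nontrivial eigenvalue leads to $-1$ and then to $1$, so $m_1=1$.
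\item For $n=5,7,11$, the map $\lambda\mapsto\lambda^{-2}$ permutes $\mu_n\setminus\{1\}$ in cycles of length $4,6,5$. Multiplicities are constant on cycles, so $m_1=2,0,1$.
\end{itemize}

Let $n=3$, so that $A^3=\zeta\in\mu_3$. If $\zeta\neq1$, then $\lambda\mapsto\lambda^{-2}$ permutes the cube roots of $\zeta$ cyclically. Each then has multiplicity $2$, and $\det A=\zeta^2\neq1$. So $A^3=1$, and $\det A=1$ gives $m_\om\equiv m_{\om^2}\pmod 3$. This leaves the three stated cases.

For $n=6,15$, write $A=A'A''$ with commuting factors of orders $3$ and $n/3$. The map $\lambda\mapsto\lambda^{-2}$ fixes $\mu_3$, so the inequality $m_\lambda\leq m_{\lambda^{-2}}$ holds for $A''$ on each eigenspace of $A'$. These eigenspaces have dimensions $(4,1,1)$ or $(2,2,2)$. For $n=6$, the two eigenvalues $-1$ of $A''$ fill at most half of any eigenspace, so the triple for $A$ is $(2,1,1)$ up to order. For $n=15$, the four nontrivial eigenvalues of $A''$ lie in one eigenspace, so the triple is $(0,1,1)$ up to order.
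\end{proof}

By Lemma \ref{lem:orders}, special subgroups correspond, through their eigenspaces, to \emph{splittings} of $f$. By this we mean unordered decompositions $V=V_1\oplus V_2$ with $\dim V_i=3$ and $f=f_1+f_2$, where $f_i\in\Sym^3V_i^*$. The plane cubics $E_i=\{f_i=0\}$ are smooth because $X$ is.

\subsection{Fixed surfaces}

\begin{prop}\label{prop:surface}
A nontrivial $g\in\Aut^s(X)$ fixes a surface in $F(X)$ pointwise if and only if it is an involution or is special. In that case it fixes exactly one irreducible surface.
\end{prop}

\begin{proof}
A fixed line is spanned by eigenvectors. If $g$ is special, the fixed lines are those joining $E_1$ to $E_2$, and they form the surface $E_1\times E_2$. If $g$ is an involution, then $f=c(x_1,\dots,x_4)+\sum_{i\leq4} x_iq_i(x_5,x_6)$, and $S=\{c=0\}$ is a smooth cubic surface. Apart from finitely many, the fixed lines are parametrized by the divisor $\sum x_iq_i=0$ in $S\times\PP^1$. This divisor is ample, hence connected. Since fixed loci are smooth, it gives a single irreducible surface.

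Conversely, let $\PP(U)$ be a point of a fixed surface, and let $a,b$ be the eigenvalues of $A$ on $U$. The tangent space to $F(X)$ there is the kernel of the equivariant surjection $\Hom(U,V/U)\to\Sym^3U^*$, and its invariant part has dimension $2$. Let $k$ be the number of terms equal to $1$ among $a^3,a^2b,ab^2,b^3$.

If $a=b$, then $2(m_a-2)-k=2$. For $a\in\mu_3$ this gives $m_a=5$, which contradicts $\det A=1$. For $a\notin\mu_3$ it gives $m_a=3$, which contradicts Lemma \ref{lem:trace}(1). So $a\neq b$, and
\[
m_a+m_b=4+k .
\]

Suppose that $a,b\notin\mu_3$. Then $m_a=m_b=2$ and $k=0$. The eigenvalues $a^{-2}$ and $b^{-2}$ lie outside $\{a,b\}$ and have multiplicity at least $2$. So they coincide, and $b=-a$. The eigenvalue $a^4$ must now be one of $a,-a,a^{-2}$. This gives $a^6=1$, so $a$ or $b$ lies in $\mu_3$, a contradiction.

We may therefore assume $b=1$, after changing the lift. If $a\in\{-1,\om,\om^2\}$, then $k=2$, so $a$ and $1$ are the only eigenvalues and $g$ is an involution or special. Otherwise $k=1$ and $a^{-2}\notin\{1,a\}$. This forces $m_a=m_{a^{-2}}=1$ and $\det A=a^{-1}\neq1$, which is impossible.
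\end{proof}

\subsection{Cubics with special automorphisms}
Put
\[
M=\{a\in\FF_3^6\mid \textstyle\sum a_i=0\}/\langle(1,\dots,1)\rangle ,
\]
with the nondegenerate form $a\cdot b=\sum a_ib_i$. Its nonzero isotropic vectors are the indicator vectors of the $20$ \emph{triples} in $\{1,\dots,6\}$, and complementary triples give opposite vectors. Two triples that are neither equal nor complementary share one or two elements. So distinct isotropic lines are never orthogonal.

\begin{lemma}\label{lem:split}
If $f$ has more than one splitting, then $X$ is the Fermat cubic $\sum x_i^3=0$. For that cubic, $\Aut^s(X)=M\rtimes A_6$, where $a\in M$ acts by $\diag(\om^{a_i})$. Its special elements are the nonzero isotropic vectors of $M$.
\end{lemma}

\begin{proof}
We use Harrison's argument \cite{Har75}. Let $\Theta$ be the trilinear form of $f$. If $f$ is a sum of forms in disjoint sets of variables, the projector $e$ onto a summand satisfies $\Theta(eu,v,w)=\Theta(u,ev,w)$. For two such projectors,
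\[
\Theta(ee'u,v,w)=\Theta(u,ev,e'w)=\Theta(e'eu,v,w).
\]
Since $X$ is not a cone, $ee'=e'e$. Two different splittings therefore have a common refinement, with summands of dimensions $1,2,2,1$. A nonsingular binary cubic is a sum of two cubes, so $X$ is the Fermat cubic.

For $f=\sum x_i^3$, every such projector commutes with the coordinate projectors, and so is diagonal. Hence the splittings are the ten partitions of the coordinates into two triples, and every matrix preserving $f$ lies in $\mu_3^6\rtimes S_6$. Imposing determinant $1$ gives the result.
\end{proof}

Let $Z$ be a special subgroup on any $X$, and let $\Gamma$ be its normalizer in $\Aut^s(X)$. With respect to $V_1\oplus V_2$, a lift of $g\in\Gamma$ is block diagonal if $g$ centralizes $Z$, and block antidiagonal if $g$ inverts $Z$. Replacing each $3\times3$ block by its determinant defines a homomorphism
\[
\rho\colon\Gamma\longrightarrow\SL_2(\CC),\qquad P\coloneqq\ker\rho .
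\]

\begin{lemma}\label{lem:rho}\hfill
\begin{enumerate}
\item We have $P\simeq3^{1+4}$, with centre $Z$. Elements with $\rho(g)=-1$ act on $P/Z$ by inversion.
\item The group $\rho(\Gamma)$ is $Q_{12}$ if $j(E_1)=j(E_2)=0$, in which case $X$ is the Fermat cubic. It is $Q_8$ if $j(E_1)=j(E_2)=1728$, and $C_2$ or $C_4$ otherwise.
\item The space $R_3^Z$ is a sum of two lines. If $\rho(g)=\diag(d,d^{-1})$, then $g$ acts on them by $d^{-2}$ and $d^2$. If $\rho(g)$ is antidiagonal, then $g$ exchanges them.
\end{enumerate}
\end{lemma}

\begin{proof}
The projective automorphisms of $E_i$ form the group $E_i[3]\rtimes\mu_{k_i}$, where $k_i=6$ for $j=0$, $k_i=4$ for $j=1728$, and $k_i=2$ otherwise \cite[\S3.1]{Dol12}. A matrix preserving $f_i$ multiplies the holomorphic $1$-form of $E_i$ by its determinant. So the determinant is the projection to $\mu_{k_i}$, and its kernel is the Heisenberg group $\He$ of matrices lifting the translations. Hence $P=(\He\times\He)/\mu_3$, which proves (1).

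The diagonal part of $\rho(\Gamma)$ is cyclic of order $\gcd(k_1,k_2)$. Antidiagonal elements exist exactly when $E_1\simeq E_2$, and their square is $-1$. This proves (2).

The ring $R$ is the tensor product of the Jacobian rings of $f_1$ and $f_2$, and a generator of $Z$ acts by $\om^l$ in bidegree $(3-l,l)$. So $R_3^Z$ is spanned by the Hessians of $f_1$ and $f_2$. A matrix $B$ preserving $f_i$ multiplies its Hessian by $(\det B)^{-2}$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:fermat}
Let $G\subseteq M\rtimes A_6$ act on the Fermat cubic, with $s(G)\neq1$. Put $T=G\cap M$, and let $H$ be the image of $G$ in $A_6$. Then $G\simeq T\rtimes H$ by an isomorphism that is the identity on $T$, and one of the following holds.
\begin{enumerate}
\item $T=0$ or $T=M$.
\item $T=\langle v\rangle$ or $T=v^\perp$, with $v\cdot v\neq0$. The stabilizer of $T$ in $A_6$ is $S_4$, and it acts on $\langle v\rangle$ by the sign. The nonzero isotropic vectors of $v^\perp$ are $\pm u_1,\dots,\pm u_4$. They span $v^\perp$, and $S_4$ permutes the $u_i$ in the standard way.
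\item $T$ is a hyperbolic plane or the orthogonal complement of one. The stabilizer of $T$ in $A_6$ is $D_8$. It acts faithfully on the complement, which is anisotropic. It is transitive on the four nonzero isotropic vectors of the hyperbolic plane, and its centre fixes them.
\end{enumerate}
\end{lemma}

\begin{proof}
A line in the radical of $T$ would be the only isotropic line in $T$, and we would have $s(G)=1$. So $M=T\oplus T^\perp$, and $G$ maps isomorphically onto $(M/T^\perp)\rtimes H=T\rtimes H$. It remains to describe the proper nonzero nondegenerate subspaces, which we may do up to permuting coordinates.

The anisotropic lines form two $A_6$-orbits of size $15$, represented by $v=(0,0,0,0,1,-1)$ and $v=(0,0,1,1,-1,-1)$. Up to complements, the triples orthogonal to $v$ are, respectively,
\[
156,\ 256,\ 356,\ 456\qquad\text{and}\qquad135,\ 146,\ 236,\ 245 .
\]
In both cases they span $v^\perp$, and the stabilizer, of order $24$, permutes them faithfully. The vector $v$ is negated by $(34)(56)$, respectively by $(35)(46)$. This is (2).

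Since $M$ has Witt index $1$, exactly one of two orthogonal nondegenerate planes is hyperbolic. We may take its isotropic vectors to be $125,126,345,346$. Its stabilizer is $\langle(12)(56),(13)(24)\rangle\simeq D_8$, with centre $\langle(12)(34)\rangle$. The complement has the basis $(1,-1,0,0,0,0)$, $(0,0,1,-1,0,0)$, on which $D_8$ acts by signed permutations. This is (3).
\end{proof}

\section{Second Betti number and fundamental group}

Let $G\subseteq\Aut^s(X)$, and let $Y$ be a terminalization of $F(X)/G$. Recall that $n_2$ and $n_3$ count the conjugacy classes of involutions and of special elements of $G$, and that these elements generate $N$.

\begin{theorem}\label{thm:b2}
We have $b_2(Y)=3+r+n_2+n_3$ and $\pi_1(Y^\reg)\simeq G/N$, where
\[
r=\frac1{|G|}\sum_{g\in G}\chi(g)=\frac1{|\widetilde G|}\sum_{A\in\widetilde G}(-2)^{\dim\ker(A-1)}-2 .
\]
\end{theorem}

\begin{proof}
The expression for $r$ follows from Lemma \ref{lem:trace}(2).

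Remove from $F(X)$ the finitely many points that are isolated fixed points of some subgroup of $G$, and call the rest $F^\circ$. Fixed loci are symplectic, so a nontrivial stabilizer of a point of $F^\circ$ fixes a surface, and it acts on the normal plane as a subgroup of $\SL_2(\CC)$. By Proposition \ref{prop:surface} its nontrivial elements have order $2$ or $3$, so it is $C_2$ or $C_3$. Thus $F^\circ/G$ has only transversal $A_1$ and $A_2$ singularities. Let $W\to F^\circ/G$ be the crepant resolution that is minimal on each transversal slice.

We use the McKay correspondence of Ito and Reid \cite{IR96}. For a finite subgroup of $\SL_n(\CC)$, it says that the crepant divisors over the quotient correspond canonically to the conjugacy classes of elements of age $1$. The divisor attached to $g$ is the monomial valuation defined by its eigenvalues, centred on the image of its fixed space. The age of a symplectic $g$ is half the codimension of that space. So no crepant divisor over $F(X)/G$ is centred at a point. Since $W$ and $Y$ are both crepant and terminal, they have the same exceptional divisors, and they are isomorphic in codimension one.

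On a transversal slice, the exceptional curves of $W$ are canonically indexed by the nontrivial elements of the stabilizer. Hence the exceptional divisors correspond to the $G$-orbits of pairs $(g,\Sigma)$, where $g\neq1$ and $\Sigma$ is an irreducible surface fixed pointwise by $g$. By Proposition \ref{prop:surface} there are $n_2+n_3$ orbits.

Resolving a $\Q$-factorial projective variety with rational singularities raises $b_2$ by the number of exceptional divisors; this is \cite[(12.1.6)]{KM92} together with the Leray sequence. Apply this to a resolution of $Y$, which is also a resolution of $F(X)/G$. We obtain $b_2(Y)=b_2(F(X)/G)+n_2+n_3$, and \eqref{eq:rank} gives the first formula.

Finally, $\pi_1(Y^\reg)=\pi_1(W)$, because these manifolds are isomorphic in codimension one. The map $W\to F^\circ/G$ locally contracts a trivial family of chains of rational curves, so it preserves $\pi_1$. As $F^\circ$ is simply connected, Armstrong's theorem \cite{Arm68} says that $\pi_1(F^\circ/G)$ is the quotient of $G$ by the subgroup generated by the stabilizers. That subgroup is $N$.
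\end{proof}

\section{Classification of the terminalizations}

The three tables are read as follows.
\begin{itemize}
\item In Table \ref{tab:0}, the symbol $n^e$ means that $G$ has $e$ elements of order $n$.
\item In Table \ref{tab:1}, $Z$ is the special subgroup of $G$, and we put $K=\rho(G)$ and $P_G=G\cap P$. The two kinds of $C_4$ are generated by a diagonal and by an antidiagonal matrix. In the first five rows $G=P_G\rtimes K$. The word ``any'' stands for the list $C_3$, $C_3^2$, $C_3^3$, $\He$, $C_3\times\He$, $3^{1+4}$.
\item In Table \ref{tab:2}, $G\simeq T\rtimes H$ as in Lemma \ref{lem:fermat}. The last column gives the group ID, or the order, of the matching row of \cite[Table 1]{Maz26}. It is not used in the proof.
\end{itemize}

{\small
\renewcommand{\arraystretch}{1.12}
\begin{longtable}{l|l|c|c|c|l}
\caption{Groups with $s(G)=0$}\label{tab:0}\\
$G$&orders of elements&$r$&$n_2$&$b_2$&$\pi_1(Y^\reg)$\\\hline
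\endfirsthead
$G$&orders of elements&$r$&$n_2$&$b_2$&$\pi_1(Y^\reg)$\\\hline
\endhead
$C_2$&$2^1$&12&1&16&$1$\\
$C_4$&$2^1\,4^2$&6&1&10&$C_2$\\
$C_2^2$&$2^3$&8&3&14&$1$\\
$C_6$&$2^1\,3^2\,6^2$&4&1&8&$C_3$\\
$S_3$&$2^3\,3^2$&6&1&10&$1$\\
$C_8$&$2^1\,4^2\,8^4$&2&1&6&$C_4$\\
$D_8$&$2^5\,4^2$&5&3&11&$1$\\
$Q_8$&$2^1\,4^6$&3&1&7&$C_2^2$\\
$D_{10}$&$2^5\,5^4$&4&1&8&$1$\\
$Q_{12}$&$2^1\,3^2\,4^6\,6^2$&2&1&6&$S_3$\\
$A_4$&$2^3\,3^8$&4&1&8&$C_3$\\
$D_{12}$&$2^7\,3^2\,6^2$&4&3&10&$1$\\
$C_2\times C_6$&$2^3\,3^2\,6^6$&2&3&8&$C_3$\\
$SD_{16}$&$2^5\,4^6\,8^4$&2&2&7&$C_2$\\
$C_3\times S_3$&$2^3\,3^8\,6^6$&2&1&6&$C_3$\\
$A_{3,3}$&$2^9\,3^8$&4&1&8&$1$\\
$F_{20}$&$2^5\,4^{10}\,5^4$&2&1&6&$C_2$\\
$\SL_2(3)$&$2^1\,3^8\,4^6\,6^8$&1&1&5&$A_4$\\
$C_3\rtimes D_8$&$2^9\,3^2\,4^6\,6^6$&2&3&8&$1$\\
$S_4$&$2^9\,3^8\,4^6$&3&2&8&$1$\\
$C_3\times D_{10}$&$2^5\,3^2\,5^4\,6^{10}\,15^8$&0&1&4&$C_3$\\
$C_3^2\rtimes C_4$&$2^9\,3^8\,4^{18}$&2&1&6&$C_2$\\
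$S_3^2$&$2^{15}\,3^8\,6^{12}$&2&3&8&$1$\\
$C_3\times A_4$&$2^3\,3^{26}\,6^6$&2&1&6&$C_3^2$\\
$\GL_2(3)$&$2^{13}\,3^8\,4^6\,6^8\,8^{12}$&1&2&6&$1$\\
$A_5$&$2^{15}\,3^{20}\,5^{24}$&2&1&6&$1$\\
$C_3\rtimes F_{20}$&$2^5\,3^2\,4^{30}\,5^4\,6^{10}\,15^8$&0&1&4&$S_3$\\
$N_{72}$&$2^{21}\,3^8\,4^{18}\,6^{24}$&1&3&7&$1$\\
$M_9$&$2^9\,3^8\,4^{54}$&1&1&5&$C_2^2$\\
$A_{3,4}$&$2^{21}\,3^{26}\,4^{18}\,6^6$&2&2&7&$1$\\
$S_5$&$2^{25}\,3^{20}\,4^{30}\,5^{24}\,6^{20}$&1&2&6&$1$\\
$L_2(7)$&$2^{21}\,3^{56}\,4^{42}\,7^{48}$&1&1&5&$1$\\
$C_3\times A_5$&$2^{15}\,3^{62}\,5^{24}\,6^{30}\,15^{48}$&0&1&4&$C_3$\\
$A_6$&$2^{45}\,3^{80}\,4^{90}\,5^{144}$&1&1&5&$1$\\
$A_{3,5}$&$2^{45}\,3^{62}\,4^{90}\,5^{24}\,6^{90}\,15^{48}$&0&2&5&$1$\\
$L_2(11)$&$2^{55}\,3^{110}\,5^{264}\,6^{110}\,11^{120}$&0&1&4&$1$\\
$M_{10}$&$2^{45}\,3^{80}\,4^{270}\,5^{144}\,8^{180}$&0&1&4&$C_2$\\
$A_7$&$2^{105}\,3^{350}\,4^{630}\,5^{504}\,6^{210}\,7^{720}$&0&1&4&$1$\\\hline
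$1$&&20&0&23&$1$\\
$C_3$&$3^2$&8&0&11&$G$\\
$C_5$;\ $C_3^2$&$5^4$;\ \ $3^8$&4&0&7&$G$\\
$C_7$;\ $F_{21}$&$7^6$;\ \ $3^{14}\,7^6$&2&0&5&$G$\\
$C_{11}$;\ $C_{15}$;\ $F_{55}$&$11^{10}$;\ \ $3^2\,5^4\,15^8$;\ \ $5^{44}\,11^{10}$&0&0&3&$G$
\end{longtable}

\begin{longtable}{l|l|c|c|c|c|l}
\caption{Groups with $s(G)=1$}\label{tab:1}\\
$K$&structure&$r$&$n_2$&$n_3$&$b_2$&$\pi_1(Y^\reg)$\\\hline
\endfirsthead
$K$&structure&$r$&$n_2$&$n_3$&$b_2$&$\pi_1(Y^\reg)$\\\hline
\endhead
$1$&$P_G$ any, of order $3^{k+1}$&2&0&2&7&$C_3^k$\\
$\{\pm1\}$&$P_G$ any&2&1&2&8&$1$\\
$C_4$, diagonal&$P_G=C_3,\ C_3^3,\ \He,\ 3^{1+4}$&0&1&2&6&$C_2$\\
$C_4$, antidiagonal&$P_G=C_3,\ C_3^3,\ 3^{1+4}$&1&1&1&6&$C_2$\\
$Q_8$&$P_G=C_3,\ C_3^3,\ 3^{1+4}$&0&1&1&5&$C_2^2$\\
$C_3$&$G=C_9\rtimes C_3^k$,\ \ $k=0,1,2$&0&0&2&5&$C_3^{k+1}$\\
$C_3$&$G/Z=C_3^k\times\He$,\ \ $k=0,1$&0&0&2&5&$C_3^k\times\He$
\end{longtable}

\begin{longtable}{l|l|c|c|c|l|l}
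\caption{Groups with $s(G)\geq2$; here $r=0$}\label{tab:2}\\
$T$&$H$&$n_2$&$n_3$&$b_2$&$\pi_1(Y^\reg)$&label\\\hline
\endfirsthead
$T$&$H$&$n_2$&$n_3$&$b_2$&$\pi_1(Y^\reg)$&label\\\hline
\endhead
$C_3^2$&$1$&0&4&7&$1$&(9,2)\\
&centre of $D_8$&1&4&8&$1$&(18,5)\\
&noncentral $C_2$&1&2&6&$1$&(18,3)\\
&$C_4$&1&2&6&$C_2$&(36,7)\\
&$C_2^2$&3&2&8&$1$&(36,12)\\
&$D_8$&3&1&7&$1$&(72,22)\\\hline
$C_3^3$&$1$&0&8&11&$1$&(27,5)\\
&$\langle(12)\rangle\subset S_4$&1&6&10&$1$&(54,12)\\
&$\langle(12)(34)\rangle\subset S_4$&1&4&8&$1$&(54,13)\\
&$C_3$&0&4&7&$C_3$&(81,7)\\
&$C_4$&1&2&6&$C_2$&(108,37)\\
&intransitive $C_2^2$&3&4&10&$1$&(108,38)\\
&transitive $C_2^2$&3&2&8&$1$&(108,40)\\
&$S_3$&1&4&8&$1$&(162,10)\\
&$D_8$&3&2&8&$1$&(216,158)\\
&$A_4$&1&2&6&$C_3$&(324,160)\\
&$S_4$&2&2&7&$1$&(648,704)\\\hline
$C_3^4$&$1$&0&20&23&$1$&(81,15)\\
&$C_2$&1&12&16&$1$&(162,52)\\
&$C_3$&0&8&11&$C_3$&(243,51)\\
&$C_4$&1&6&10&$C_2$&(324,163)\\
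&$C_2^2$&3&8&14&$1$&(324,167)\\
&$C_5$&0&4&7&$C_5$&(405,15)\\
&$S_3$&1&6&10&$1$&(486,166)\\
&$D_8$&3&5&11&$1$&(648,722)\\
&$C_3^2$&0&4&7&$C_3^2$&729\\
&$D_{10}$&1&4&8&$1$&(810,101)\\
&$A_4$&1&4&8&$C_3$&(972,877)\\
&$A_{3,3}$&1&4&8&$1$&(1458,1229)\\
&$S_4$&2&3&8&$1$&(1944,3877)\\
&$C_3^2\rtimes C_4$&1&2&6&$C_2$&2916\\
&$A_5$&1&2&6&$1$&4860\\
&$A_6$&1&1&5&$1$&29160
\end{longtable}
}

The next three subsections prove Theorem \ref{thm:main}.

\subsection{No special subgroup}
Let $s(G)=0$. We first show that $G$ embeds in one of the groups \eqref{eq:six}.

If $f$ has no splitting, this is Theorem \ref{thm:LZ}. Indeed, by Lemma \ref{lem:orders} a subgroup of order $27$ and exponent $3$ would have $r=(20+26\cdot2)/27$, which is not an integer.

If $f$ has several splittings, Lemmas \ref{lem:split} and \ref{lem:fermat} apply, and $T$ is anisotropic. So $G$ embeds in $A_6$, in $C_3\rtimes S_4=A_{3,4}$, or in $C_3^2\rtimes D_8=N_{72}$. The first two lie in $A_7$.

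If $f$ has exactly one splitting, then $G\subseteq\Gamma$, and $\rho(G)$ embeds in $Q_8$ by Lemma \ref{lem:rho}(2). So $G=(G\cap P)\rtimes\rho(G)$. As $G\cap Z=1$, the group $G\cap P$ embeds in $P/Z\simeq\FF_3^4$ as an isotropic subspace for the commutator form. It therefore has dimension at most $2$, and $-1$ acts on it by inversion. If it is nonzero and $\rho(G)$ has an element of order $4$, then it is a plane on which $\rho(G)$ acts faithfully through $\SL_2(3)$. In every case $G$ embeds in $M_9\subset M_{10}$.

Conversely, each group in \eqref{eq:six} is some $\Aut^s(X)$ and has order not divisible by $3^5$. By Lemma \ref{lem:rho}(1) it has no special element. So the groups with $s(G)=0$ are exactly the subgroups of these six groups. Appendix \ref{app:subgroups} lists them, and they form the first column of Table \ref{tab:0}.

If $G$ has $e_n$ elements of order $n$, Lemma \ref{lem:orders} gives
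\begin{equation}\label{eq:mukai}
r=\frac{20+4e_2+2e_3-2e_6-e_7-2e_8-2e_{11}-3e_{15}}{|G|}.
\end{equation}
By Theorem \ref{thm:b2}, $b_2(Y)=3+r+n_2$, and $\pi_1(Y^\reg)$ is the quotient of $G$ by the subgroup generated by its involutions. This gives Table \ref{tab:0}.

\subsection{One special subgroup}
Let $Z$ be the only special subgroup of $G$. It is normal, so $G\subseteq\Gamma$.

\smallskip\noindent\emph{The invariants.}
By Lemma \ref{lem:rho}(3), $r=2$ if $K\subseteq\{\pm1\}$, and $r=1$ if $K$ is an antidiagonal $C_4$. Any other $K$ contains a diagonal matrix different from $\pm1$, so $r=0$. Also $n_3=2$ if $K$ is diagonal, and $n_3=1$ otherwise.

If $|K|$ is odd, then $n_2=0$ and $G/N=G/Z$. If $|K|$ is even, all involutions lie in $G\cap\rho^{-1}(\pm1)=P_G\rtimes C_2$, so $n_2=1$ by Sylow's theorem. Since $C_2$ inverts $P_G/Z$, this subgroup is generated by $Z$ and its involutions. Hence $G/N=K/\{\pm1\}$. It remains to see which groups occur.

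\smallskip\noindent\emph{The case where $K$ is a $2$-group.}
Then $G=P_G\rtimes K$, and $P_G$ is the preimage of a $K$-stable subspace of the symplectic space $P/Z\simeq\FF_3^4$. The preimages of arbitrary subspaces are the six groups called ``any''. An element of order $4$ in $K$ has square $-1$. A subspace stable under it therefore has even dimension, and on a stable plane it has determinant $1$. An antidiagonal element inverts $Z$ and so negates the commutator form. Its stable planes are thus isotropic, which excludes $\He$. This gives the first five rows.

All these groups occur when $j(E_1)=j(E_2)=1728$, where $\Aut^s(X)=P\rtimes Q_8$ has just one special subgroup. Indeed, the plane $E_1[3]$ is stable under the diagonal $C_4$ and has preimage $\He$. A $Q_8$-stable plane exists because $P/Z$ is the sum of two copies of the standard module of $Q_8\subset\SL_2(3)$.

\smallskip\noindent\emph{The case where $3$ divides $|K|$.}
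Then $X$ is the Fermat cubic, and we may assume that $Z$ is spanned by the triple $z=123$. Put $\Pi=\langle(123),(456)\rangle$ and $t(a)=a\cdot z$. For $a\in M$ and $\sigma\in\Pi$ we have $\rho(a\sigma)=\diag(\om^{t(a)},\om^{-t(a)})$. Comparing orders gives $P=z^\perp\rtimes\Pi$ and $\rho^{-1}(C_3)=M\rtimes\Pi$.

A vector outside $z^\perp$ spans a hyperbolic plane with $z$. So the condition $s(G)=1$ says exactly that $T=G\cap M$ lies in $z^\perp$. Equivalently, the image $I$ of $G\cap(M\rtimes\Pi)$ in
\[
(M\rtimes\Pi)/z^\perp=\FF_3\times\Pi
\]
meets $\FF_3\times1$ trivially. Choose $g=a\sigma\in G$ with $t(a)=1$; then $\sigma\neq1$. If $-1\in K$, then $G$ meets the coset $P\cdot(12)(45)$, whose elements conjugate $(1,\sigma)$ to $(1,\sigma^{-1})$. The product $(2,1)$ would lie in $I$, a contradiction. So $K=C_3$ and $G\subseteq M\rtimes\Pi$.

For $b\in M$ and $1\neq\tau\in\Pi$, a look at the two blocks of coordinates shows that
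\[
(b\tau)^3=(1+\tau+\tau^2)b\in Z,\qquad\text{and}\qquad
(b\tau)^3=1\iff t(b)=0\iff(\tau-1)b\in Z .
\]
Hence $G/Z$ has exponent $3$, the subgroup $T/Z$ is central of order at most $9$, and $g^3$ generates $Z$. The group $I=G/T$ embeds in $\Pi$, so it has order $3$ or $9$.

If $|I|=3$, then $G=\langle g\rangle T=C_9\rtimes C_3^k$, where $C_3^k$ is a complement to $Z$ in $T$, and $G/Z=C_3^{k+1}$. If $|I|=9$, then $G$ contains some $h=b\tau$ with $t(b)=0$ and $\tau\neq1$. Modulo $Z$, the commutator of $h$ and $g$ is $(\tau-1)a\neq0$. So $g$ and $h$ generate a copy of $\He$ in $G/Z$, and $G/Z$ is $\He$ or $C_3\times\He$.

All these quotients occur: take $g=a\cdot(123)$ and $h=(456)$, and adjoin subspaces of $z^\perp$ to $\langle g\rangle$ or $\langle g,h\rangle$. This completes Table \ref{tab:1}.

\subsection{Several special subgroups}
Let $s(G)\geq2$. Then $X$ is the Fermat cubic, and $R_3$ has a basis of squarefree monomials indexed by the triples. The invariants of a special subgroup are spanned by the monomials of its own two triples. Two special subgroups therefore have no common invariant, and $r=0$.

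By Lemma \ref{lem:fermat}, $G\simeq T\rtimes H$. Here $T$ is a hyperbolic plane, a space $v^\perp$ or $M$, and $H$ lies in $D_8$, $S_4$ or $A_6$, respectively. Every such pair occurs. Since $|T|$ is odd, $G$ and $H$ have the same number $n_2$ of classes of involutions. Since $T$ is spanned by special elements, $G/N$ is the quotient of $H$ by the subgroup generated by its involutions. Finally, $n_3$ is the number of $H$-orbits of nonzero isotropic vectors in $T$.
\begin{itemize}
\item If $\dim T=2$, it is the index in $D_8$ of the subgroup generated by $H$ and the centre.
\item If $\dim T=3$, it is twice the number of orbits of $H\subseteq S_4$ on four points.
\item If $T=M$, it is the number of orbits of $H$ on triples. Elements of $A_6$ of orders $1,2,3,4,5$ fix $20,4,2,0,0$ triples. So $n_3$ is the number \eqref{eq:mukai} for $H$, already listed in Table \ref{tab:0}.
\end{itemize}
This gives Table \ref{tab:2} and finishes the proof of Theorem \ref{thm:main}.\qed

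\subsection{Deformation classes with \texorpdfstring{$b_2=4$}{b2=4}}\label{sec:new}
For completeness we recover \cite[Theorem 1.3]{Maz26}. The obstruction is the one used there, and is due to Menet \cite{Men22}.

\begin{cor}
For $G=A_7$ and $G=L_2(11)$, we have $b_2(Y)=4$ and $\pi_1(Y^\reg)=1$. The two groups give different deformation classes, and neither class contains a fourfold constructed in \cite{Men22} or \cite{BGMM25}.
\end{cor}

\begin{proof}
These groups have no nontrivial normal $3$-subgroup, so they belong to Table \ref{tab:0}. By the Fujiki relation \cite{Sch20}, the nonzero values of $\int\alpha^4$ on $H^2(Y,\Q)$ lie in a single class of $\Q^*/\Q^{*2}$, which is a deformation invariant. Evaluating on classes pulled back from $F(X)/G$ shows that it is the class of $3/|G|$. This is $210$ for $A_7$ and $55$ for $L_2(11)$.

The only fourfold with $b_2=4$ in \cite{Men22,BGMM25} is the Fujiki fourfold of $A_4^2$. It terminalizes the quotient of the square of a K3 surface by a group of order $288$, so its class is that of $6/288$, namely $3$.
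\end{proof}

\appendix

\section{Subgroups of the six groups}\label{app:subgroups}

Up to isomorphism, the following lists of maximal subgroups are classical; see \cite{Atlas} for the nonsolvable groups.
\[
\begin{array}{ll@{\qquad\quad}ll}
A_7:&A_6,\ L_2(7),\ S_5,\ A_{3,4};&A_6:&A_5,\ C_3^2\rtimes C_4,\ S_4;\\
M_{10}:&A_6,\ M_9,\ F_{20},\ SD_{16};&L_2(7):&S_4,\ F_{21};\\
L_2(11):&A_5,\ F_{55},\ D_{12};&\GL_2(3):&\SL_2(3),\ SD_{16},\ D_{12}.
\end{array}
\]
The subgroups of $S_5$ are
\[
1,\ C_2,\ C_3,\ C_4,\ C_2^2,\ C_5,\ C_6,\ S_3,\ D_8,\ D_{10},\ A_4,\ D_{12},\ F_{20},\ S_4,\ A_5,\ S_5 .
\]
A subgroup of $A_{3,5}$ either embeds in $S_5$ or equals $C_3\rtimes H$ with $H\subseteq S_5$. This adds
\begin{gather*}
C_3^2,\ Q_{12},\ C_2\times C_6,\ C_{15},\ C_3\times S_3,\ A_{3,3},\ C_3\rtimes D_8,\\
C_3\times D_{10},\ C_3\times A_4,\ S_3^2,\ C_3\rtimes F_{20},\ A_{3,4},\ C_3\times A_5,\ A_{3,5}.
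\end{gather*}
A subgroup of $M_9$ or $N_{72}$ is the semidirect product of a subspace of $C_3^2$ with a subgroup of $Q_8$ or $D_8$. This adds $Q_8$, $C_3^2\rtimes C_4$, $M_9$ and $N_{72}$. The proper subgroups of $\SL_2(3)$, $SD_{16}$, $F_{21}$ and $F_{55}$ add only $C_8$, $C_7$ and $C_{11}$. Altogether these are the $47$ groups of Table \ref{tab:0}.

\section{Comparison with Mazzon's table}\label{app:compare}

In the notation of \cite[Table 1]{Maz26}, we have $\mathrm{rk}=20-r$ and $n_{31}+2n_{32}=n_3$. Indeed, a conjugacy class of special subgroups gives one class of elements if a generator is conjugate to its inverse, and two otherwise; an element that inverts a generator has even order.

The rows of that table without special elements are the $38$ groups of even order in Table \ref{tab:0}, repeated under the maximal groups that contain them. The groups of odd order in Table \ref{tab:0} are omitted there, because their quotients are already terminal. The rows with several special subgroups are labelled in Table \ref{tab:2}. The seven rows of Table \ref{tab:1} correspond, in order, to the following labels:
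\begin{enumerate}
\item (3,1), (9,2), (27,5), (27,3), (81,12), (243,65);
\item (6,2), (18,3), (54,13), (54,8), (162,46), (486,249);
\item (12,2), (108,36), (108,15), (972,777);
\item (12,1), (108,37), (972,776);
\item (24,4), (216,161), (1944,3559);
\item (9,1), (27,2), (27,4), (81,13);
\item (81,8), (243,57).
\end{enumerate}

The invariants agree with the February 2026 version of \cite{Maz26}, except at the following places.
\begin{itemize}
\item Under $C_3^4\rtimes A_6$, the row (108,37) with $\mathrm{rk}=20$, $(n_2,n_{31},n_{32})=(1,1,0)$ and $b_2=5$ does not occur. It is supported in \cite[\S5.1]{Maz26} by a group $G_2$ with four generators. Three of them fix $x_0x_1x_2$ and $x_3x_4x_5$, and the fourth exchanges these monomials up to the factors $\om$ and $\om^2$. A nonzero combination is therefore invariant, so this group has $\mathrm{rk}=19$ and $b_2=6$.
\item Under the same group, the row (18,3) with $\mathrm{rk}=18$ and $b_2=8$ has trivial $\pi_1$, as it does in its other occurrence.
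\item The row (648,722) has $n_{32}=2$, and the row (48,29) has $n_2=2$. The printed values of $b_2$ are correct.
\item The entry for $\pi_1$ left blank in one of the rows (243,65) is $C_3^4$.
\end{itemize}

\begin{thebibliography}{BGMM25}

\bibitem[Arm68]{Arm68} M.~A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} 64 (1968).

\bibitem[BD85]{BD85} A.~Beauville and R.~Donagi, La vari\'et\'e des droites d'une hypersurface cubique de dimension 4, \emph{C. R. Acad. Sci. Paris S\'er. I} 301 (1985).

\bibitem[BGMM25]{BGMM25} V.~Bertini, A.~Grossi, M.~Mauri and E.~Mazzon, Terminalizations of quotients of compact hyperk\"ahler manifolds by induced symplectic automorphisms, \emph{\'Epijournal G\'eom. Alg\'ebrique} 9 (2025), Article 14.

\bibitem[Cam12]{Cam12} C.~Camere, Symplectic involutions of holomorphic symplectic four-folds, \emph{Bull. Lond. Math. Soc.} 44 (2012).

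\bibitem[Che13]{Che13} G.~Ch\^enevert, Representations on the cohomology of smooth projective hypersurfaces with symmetries, \emph{Proc. Amer. Math. Soc.} 141 (2013); arXiv:0908.1748.

\bibitem[CCNPW]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[DKPW26]{DKPW26} M.~Donten-Bury, G.~Kapustka, B.~Piroddi and T.~Wawak, A symplectic fourfold, arXiv:2604.06851.

\bibitem[Fu26]{Fu26} J.~Fu, Remarks on lattice actions corresponding to automorphism groups of smooth cubic fourfolds, arXiv:2610.19161.

\bibitem[Fu16]{Fu16} L.~Fu, Classification of polarized symplectic automorphisms of Fano varieties of cubic fourfolds, \emph{Glasg. Math. J.} 58 (2016); arXiv:1303.2241.

\bibitem[FM21]{FM21} L.~Fu and G.~Menet, On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four, \emph{Math. Z.} 299 (2021).

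\bibitem[Fuj83]{Fuj83} A.~Fujiki, On primitively symplectic compact K\"ahler $V$-manifolds of dimension four, in \emph{Classification of Algebraic and Analytic Manifolds}, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[Har75]{Har75} D.~K. Harrison, A Grothendieck ring of higher degree forms, \emph{J. Algebra} 35 (1975).

\bibitem[HM19]{HM19} G.~H\"ohn and G.~Mason, Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 14 (2019); arXiv:1409.6055.

\bibitem[IR96]{IR96} Y.~Ito and M.~Reid, The McKay correspondence for finite subgroups of $\SL(3,\CC)$, in \emph{Higher-Dimensional Complex Varieties (Trento, 1994)}, de Gruyter, 1996.

\bibitem[Kaw09]{Kaw09} K.~Kawatani, On the birational geometry for irreducible symplectic 4-folds related to the Fano schemes of lines, arXiv:0906.0654.

\bibitem[Koi24]{Koi24} K.~Koike, Cubic fourfolds with symplectic automorphisms, preprint, 2024.

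\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, Classification of three-dimensional flips, \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem[LZ22]{LZ22} R.~Laza and Z.~Zheng, Automorphisms and periods of cubic fourfolds, \emph{Math. Z.} 300 (2022); arXiv:1905.11547.

\bibitem[Maz26]{Maz26} E.~Mazzon, Terminalizations of quotients of Fano varieties of lines on cubic fourfolds, arXiv:2602.16492.

\bibitem[Men22]{Men22} G.~Menet, Thirty-three deformation classes of compact hyperk\"ahler orbifolds, preprint, 2022.

\bibitem[Muk88]{Muk88} S.~Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group, \emph{Invent. Math.} 94 (1988).

\bibitem[Sch20]{Sch20} M.~Schwald, Fujiki relations and fibrations of irreducible symplectic varieties, \emph{\'Epijournal G\'eom. Alg\'ebrique} 4 (2020).

\bibitem[Voi03]{Voi03} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

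\end{thebibliography}

\end{document}
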